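# Growth of a vacancy-free lattice gas of polar molecules by chemical reactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polar molecules in an optical lattice can realize spin models with long-range interactions, but the available samples consist mostly of vacancies. Moses *et al.* reached a KRb filling of 25%, or $2.2\,k_B$ of entropy per molecule, and the best reported fillings remain near 30%. We show theoretically that the reaction of KRb with surplus K atoms is enough to remove this entropy. A fixed sequence of tunneling pulses grows a crystal of molecules that is exposed to reactions only at its surface. No imaging, laser cooling or collisional shielding is used. In a single-band model with reaction rate $\Gamma$, the vacancy probability falls exponentially with $\Gamma T$, where $T$ is the preparation time, although each Zeno gate has an error that falls only inversely with its duration. For molecules with lifetime $1/\gamma$, the vacancy probability reaches order $(\gamma/\Gamma)\ln(\Gamma/\gamma)$. We prove that both laws are optimal up to constant factors. With ideal pulses and parameters representative of KRb, the filling rises from 25% to more than 91%, and the entropy falls below $0.32\,k_B$ per molecule.

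---

Polar molecules pinned in an optical lattice exchange rotational excitations over long distances, which makes them natural simulators of quantum magnetism [1]. Most applications call for a molecule on nearly every site. Moses *et al.* [2] associated a Rb Mott insulator with a K band insulator and obtained ground-state KRb at a filling of 25%. Chemistry was the main obstacle, since KRb reacts with itself and with K [3]. The leftover K atoms had to be removed for the molecules to reach their lattice lifetime of about 25 s [4]. In this paper we show that the same reaction can drive the filling toward unity, and we determine the best scaling it allows. The work is theoretical, and no experiment or simulation is reported.

Lattice fillings of heteronuclear molecules have since reached about 30% [5,6], while bulk KRb gases have been cooled into the Pauli-blocked regime [7]. Recent loading proposals engineer the collisions between molecules [8–10]. The interaction blockade of Karman, Will and Yan predicts fidelities above 99%, for shielded, highly polar species in tight traps [8]. Methods developed for atoms rely on elastic interactions [11–13] or on imaging [14]. The closest to ours is Norcia's autonomous rearrangement [15], which packs atoms against a barrier using an elastic blockade and ground-state laser cooling. Its simulated vacancy fraction is proportional to the loss per cycle.

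A strong reaction also acts as a blockade, through the quantum Zeno effect [1,16,17], and this blockade is known to provide universal quantum gates [18,19]. However, a Zeno gate of duration $\tau$ destroys its particles with a probability of order $1/(\Gamma\tau)$. A procedure that ends by sending each molecule through such a gate inherits this error. Adding the decay probability $\gamma\tau$ and optimizing $\tau$ then leaves a vacancy probability of order $\sqrt{\gamma/\Gamma}$. Our strategy is to keep the gates short and imperfect, and to arrange that a failure can damage only the outermost molecule of a growing crystal. Each molecule is then protected by those deposited after it.

We consider spin-polarized fermionic molecules $m_j$ and atoms $b_j$ in the lowest band. With $\hbar=1$,

$$
\dot\rho=-i\Big[H_m(t)+H_b(t)+U\sum_j n^m_jn^b_j,\ \rho\Big]+\Gamma\sum_j\mathcal D[m_jb_j]\rho+\gamma\sum_j\mathcal D[m_j]\rho ,\tag{1}
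$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The elastic energy $U$ may have any value, including zero. The controls $H_m$ and $H_b$ are species-selective tunneling terms and site energies. We may also instantly empty specified sites of either species. A *protocol* is any sequence of these operations that is fixed in advance.

The elementary step is a gate on three adjacent sites, called input, output and control. One species moves while the other is pinned. The gate is a version of interaction-free measurement [20,21], tuned so that one port is exactly dark at finite $\Gamma$. For any pulse length $\tau>2\pi^2/\Gamma$ it has two properties, derived in the Supplementary Materials:

* **(G1)** If the control site is empty, the gate acts as the identity on the input and output.
* **(G2)** Suppose a pinned particle occupies the control, a moving particle occupies the input, and the output is empty. With probability $\alpha\ge1-2\pi^2/(\Gamma\tau)$, the moving particle goes to the output and the control survives. Otherwise the moving particle is lost, possibly together with the control. It never remains at the input.

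The scheme uses a ladder with rungs $x=0,\dots,2k$ and four legs, in the following order.

| Leg | Species | Role |
|---|---|---|
| R | molecules | reservoir |
| C | molecules | crystal |
| F | atoms | flags that mark the surface |
| P | atoms | probes |

The legs lie in four successive lattice planes, so many ladders can run side by side. The *probe gate* moves atoms, with input $P_x$, output $F_x$ and control $C_x$. The *deposit gate* moves molecules, with input $R_x$, output $C_x$ and control $F_x$. Both have the same duration.

Initially, each odd rung holds a molecule on C with probability $p$ and an atom on P with probability $r$, all independently. Every other site is empty. The peak fillings of Ref. [2] correspond to $p=0.25$ and $r=0.8$.

A preliminary round pairs the atoms with molecules, in the manner of Zeno heralding of photons [22]. We apply the probe gate, empty P, transfer F to P, transfer C to R, and move R outward by one rung. Each remaining atom now has a partner molecule one rung farther out. We then repeat the following round $2k-1$ times.

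1. Move the contents of P and R inward by one rung.
2. Apply the probe gate on every rung $x\ge1$, and transfer $P_0$ to $F_0$.
3. Move the contents of F outward by one rung.
4. Apply the deposit gate on every rung $x\ge1$.
5. Empty F and $R_0$.

The moving particles occupy alternate rungs, so each move is a single tunneling $\pi$ pulse. If each round lasts $t_r$, the total time is $T=2kt_r$. Tunneling amplitudes of order $\Gamma$ give $t_r=O(\tau)$.

An incoming atom passes the empty sites of C undisturbed and stops at the first molecule it meets. Usually it becomes a flag, which places its partner on the next site of C. Occasionally it destroys the surface molecule instead. No atom ever reaches the interior.

**Theorem 1.** *Let $\xi_1,\dots,\xi_k$ be independent variables equal to $+1$, $-1$ or $0$, where the first two values have probabilities*

$$
u=pr\,\alpha^3e^{-\gamma T},\qquad d=pr\,\alpha(1-\alpha).
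$$

*Let $W_k=\max_{0\le j\le k}(\xi_1+\dots+\xi_j)$. The probability $q_x$ that $C_x$ is vacant at the end satisfies*

$$
q_x\le \Pr(W_k<x)+\Big(1+\frac{pr}{2}\Big)\gamma T. \tag{2}
$$

*If $u>d$, then*

$$
\Pr(W_k<x)\le (u/d)^{(x-1)/2}\Big[1-\big(\sqrt u-\sqrt d\big)^2\Big]^k. \tag{3}
$$

*For $\gamma=0$, the occupied sites of C form an unbroken interval starting at $C_1$ in every realization.*

Without decay, the growth condition $u>d$ is $\alpha^2+\alpha>1$. It holds for $\Gamma\tau\ge60$, however dilute the initial gases are. The gate duration therefore stays fixed as the required accuracy increases. For $\alpha=0.9$ and $r=0.8$, the crystal asymptotically retains at least a fraction $(u-d)/p=0.51$ of the molecules supplied.

To make a three-dimensional sample, we run $L^2$ ladders and keep sites $C_1,\dots,C_L$ of each. Tunneling pulses then bring the crystal planes together, which involves no interaction in Eq. (1). For $\gamma=0$, Eq. (3) and a union bound give a perfect $L\times L\times L$ block with probability at least $1-\delta$ in a time

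$$
T=O\big([L+\ln(1/\delta)]/\Gamma\big).
$$

Here and below, implied constants depend on $p$ and $r$.

For $\gamma>0$, we fix $\Gamma\tau=200$ and take $k$ to be a large enough constant times $\ln(\Gamma/\gamma)$ that the right side of Eq. (3) is below $\gamma/\Gamma$. As $\gamma/\Gamma\to0$, Eq. (2) then gives, for each fixed $x$,

$$
q_x=O\Big(\frac{\gamma}{\Gamma}\ln\frac{\Gamma}{\gamma}\Big). \tag{4}
$$

Up to the logarithm, this is the square of the error of a single optimized Zeno gate.

These bounds also control the entropy. If every retained site has vacancy probability at most $q\le1/2$, subadditivity bounds the entropy per molecule by

$$
s\le -\frac{k_B}{1-q}\big[q\ln q+(1-q)\ln(1-q)\big]. \tag{5}
$$

This is the expression used in Ref. [2]. As an upper bound, it requires no assumption about correlations between sites.

We next show that no other protocol scales better.

**Theorem 2.** *Consider any protocol within Eq. (1), with any number of sites and arbitrarily fast, long-range controls. Suppose that no molecular orbital initially has mean occupation above $p<1$. Let $\Lambda=\Gamma+4U^2/\Gamma$. The final vacancy probability of every site satisfies*

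$$
q\ge(1-p)\,e^{-\Lambda T/4}. \tag{6}
$$

*Moreover, as $\gamma/\Lambda\to0$ at fixed $p$, uniformly over protocols and durations,*

$$
q\ge[1-o(1)]\,\frac{\gamma}{\Lambda}\ln\frac{\Lambda}{\gamma}. \tag{7}
$$

At fixed $U/\Gamma$, Eq. (6) matches the exponential law of Theorem 1 up to a constant in the exponent. Equations (4) and (7) together show that the smallest attainable vacancy probability is $\Theta[(\gamma/\Gamma)\ln(\Gamma/\gamma)]$. The logarithm arises because inspecting a molecule endangers it. A good protocol must leave its product almost untouched for a final interval of order $\Lambda^{-1}\ln(\Lambda/\gamma)$, and molecules that decay in that interval are not replaced.

As an illustration for KRb, we take $p=0.25$, $r=0.8$, $1/\gamma=25$ s, and $\Gamma=3\times10^4\ \mathrm{s^{-1}}$, which is estimated from the measured K–KRb rate coefficient [3]. A pulse of 6.6 ms gives $\alpha\ge0.9$. We allow $t_r=20$ ms per round and choose $k=35$, so that $T=1.4$ s. Equation (2) then gives $q_1<0.083$. The first sites of the ladders form an array with a filling above 91% and an entropy below $0.32\,k_B$ per molecule. Each ladder consumes about nine molecules on average.

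This estimate is a statement about Eq. (1). It leaves out higher bands, atom decay, $p$-wave reactions between molecules, and the time needed to arrange the two species and gather the product. It also assumes ideal pulses. An error $\eta$ per rung and round, in diamond norm, adds at most $O(k^2\eta)$ to Eq. (2). For $k=35$, this worst-case bound is negligible only for $\eta\lesssim10^{-6}$, a severe requirement. In addition, the rate constants in Eqs. (3) and (6) differ by more than three orders of magnitude in this example, so the gain over the square-root law is asymptotic. The KRb figure is below the 99% predicted for more polar, shielded species [8], but it requires neither shielding nor a large dipole moment.

We have shown that a reactive lattice gas at any nonzero filling can be converted into a vacancy-free crystal, with the reaction as the only interaction. The error of the individual Zeno gates limits the growth speed and the yield, but places no floor on the final vacancy probability. That floor is set by the ratio of the decay rate to the reaction rate, and surface growth reaches it up to a constant factor.

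## Supplementary Materials

### Reaction-controlled gate

Label the input, output and control sites 1, 2 and 3. In this subsection $\gamma=0$. Site 3 initially holds no particle of the moving species. The gate has five parts.

1. Apply the rotation $V$ defined by $V|1\rangle=\cos\vartheta|1\rangle+\sin\vartheta|2\rangle$ and $V|2\rangle=-\sin\vartheta|1\rangle+\cos\vartheta|2\rangle$.
2. Couple sites 2 and 3 for a time $\tau$, with tunneling amplitude $J$ and energy offset $\Delta$ on site 3. Choose $J^2+\Delta^2/4=\pi^2/\tau^2$.
3. Remove the moving species from site 3.
4. Multiply the amplitude on site 2 by $-e^{i\Delta\tau/2}$.
5. Apply $V^{-1}$.

If the control is empty, part 2 is a full Rabi cycle. It multiplies $|2\rangle$ by $-e^{-i\Delta\tau/2}$, and part 4 cancels this phase. The single-particle evolution on sites 1 and 2 is the identity, so the many-particle evolution is too. This proves (G1).

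If the control is occupied, the amplitudes for no reaction during part 2 obey

$$
i\dot\psi_2=J\psi_3,\qquad i\dot\psi_3=J\psi_2+(\Delta+U-i\Gamma/2)\psi_3 .
$$

Take $\psi_2(0)=1$ and $\psi_3(0)=0$. The norm cannot grow, so $|\psi_2|\le1$. Integrating the second equation gives $|\psi_3|\le2J/\Gamma$, and the first then gives

$$
|\psi_2(\tau)-1|\le\frac{2J^2\tau}{\Gamma}\le\frac{2\pi^2}{\Gamma\tau}<1 .
$$

In particular, $\operatorname{Re}\psi_2(\tau)>0$.

Define the continuous function $z(\Delta)=e^{i\Delta\tau/2}\psi_2(\tau)$ for $|\Delta|\le\pi/\tau$. At the two endpoints, $\operatorname{Im}z=\pm\operatorname{Re}\psi_2(\tau)$ has opposite signs. Hence $z$ is real for some $\Delta$, which we choose. For $U=0$ one can take $\Delta=0$. Since $|\arg z|<\pi$, this real value is positive. We call it $\alpha$, and $\alpha=|\psi_2(\tau)|\ge1-2\pi^2/(\Gamma\tau)$.

When neither particle is lost, the gate acts on sites 1 and 2 as $V^{-1}\operatorname{diag}(1,-\alpha)V$. Setting $\tan^2\vartheta=1/\alpha$ gives

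$$
|1\rangle\mapsto(\cos^2\vartheta-\alpha\sin^2\vartheta)|1\rangle-(1+\alpha)\sin\vartheta\cos\vartheta\,|2\rangle=-\sqrt\alpha\,|2\rangle .
$$

The remaining probability $1-\alpha$ belongs to a reaction or to the removal in part 3. Both remove the moving particle. This proves (G2).

### Crystal growth

We prove Theorem 1 for a classical reference process and then compare that process with Eq. (1).

*Reference process.* Give each molecule an independent exponential decay clock of rate $\gamma$. Pause the clock during any probe gate in which that molecule is the control and an atom is at the input. We call such an event an encounter. All gates follow (G1) and (G2).

Let $h$ be the outermost occupied site of C, with $h=0$ if C is empty. We claim that at the start of step 2, every probe lies on a rung $x\ge h$. This is true in the first growth round, when C is empty. Suppose it is true in some round. By (G1), the probes beyond $h$ are unaffected, and there are two cases.

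* No probe is at $h$. Then no flag is made and $h$ cannot increase. All probes lie at $x\ge h+1$ before the next move.
* A probe is at $h$. It leaves P by (G2), or by the transfer at rung 0. Any resulting flag moves to rung $h+1$, where C is empty and R holds only that probe's partner, if it has not decayed. The surface therefore advances at most to $h+1$. Probes occupy alternate rungs, so the others lie at $x\ge h+2$ before the next move.

In both cases the claim holds in the next round, since decay can only lower $h$. By (G1), deposit gates on rungs without a flag do nothing.

It follows that reactions remove only the outermost molecule, and that a deposit at $C_y$, $y\ge2$, requires $C_{y-1}$ to have been the surface in the same round. Induction over rounds gives:

**(S)** If no molecule residing on $C_x$ ever decays, then $C_x$ is occupied whenever $h\ge x$.

For $\gamma=0$ this is the last statement of the theorem.

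Call the initial contents of rung $2i-1$ slot $i$. After the preliminary round, this slot has a probe with probability $pr\alpha$. In growth round $t$ the probe is at rung $2i-1-t$. The probes therefore reach the surface in order, and all have done so after $2k-1$ rounds.

Assign to each slot, in advance, two independent trials with success probability $\alpha$. One decides its encounter with the surface and the other decides its deposit. Call a molecule long-lived if its clock exceeds $T$. Define $\xi_i$ as follows.

* $\xi_i=+1$ if the slot has a probe, both trials succeed, and its molecule is long-lived.
* $\xi_i=-1$ if the slot has a probe and the first trial fails.
* $\xi_i=0$ otherwise.

These variables are independent and have the distribution stated in Theorem 1.

Let $N$ count the long-lived molecules on C. Decay does not change $N$. Slot $i$ changes it by at least $\xi_i$, and this remains true when $h=0$, where the probe becomes a flag without risk. Since $N$ is never negative, at the end

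$$
h\ge N\ge\max_{0\le j\le k}(\xi_{j+1}+\dots+\xi_k).
$$

The right side has the same distribution as $W_k$. The probability of a decay on $C_x$ is at most $\gamma T$. By (S), the reference process therefore has $q_x\le\Pr(W_k<x)+\gamma T$.

*Comparison with the master equation.* The generator $\sum_j\mathcal D[m_j]$ is invariant under rotations of the molecular orbitals. In any operation where atoms and molecules do not meet, the evolution is thus the ideal one combined with independent decay of each molecule. A flagged deposit gate involves at most one molecule, which is deposited with probability $\alpha e^{-\gamma\tau_g}$ and is otherwise lost. Here $\tau_g\le t_r/2$ is the full gate duration. All these operations agree exactly with the reference process.

In an encounter, the quantum trajectories in which the control does not decay carry at least $e^{-\gamma\tau_g}$ times their ideal weights. The true output is therefore a mixture of the reference output, with weight $e^{-\gamma\tau_g}$, and some other state.

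Each slot has at most one encounter in the preliminary round and one at the surface. The expected number of encounters in the reference process is at most $2prk$. The true value of $q_x$ thus exceeds the reference value by at most $2prk\,\gamma\tau_g\le pr\gamma T/2$. This proves Eq. (2).

Finally, for $0<y\le1$, Markov's inequality gives

$$
\Pr(W_k<x)\le\Pr\Big(\sum_i\xi_i\le x-1\Big)\le y^{-(x-1)}\big(1-u-d+uy+d/y\big)^k .
$$

Taking $y=\sqrt{d/u}$ proves Eq. (3).

### Speed limit

We represent the emptying of a site as a swap with a fresh, empty mode on which $\Gamma=U=0$. Such molecular modes may be given the decay rate $\gamma$ without affecting the rest of the system. All controls are then single-particle unitaries.

Let $\varphi(t)$ solve the one-molecule Schrödinger equation for $H_m$, with $\varphi(T)$ localized on the target site. Define

$$
a=\sum_j\varphi_j^*m_j,\qquad n_a=a^\dagger a,\qquad q(t)=\langle1-n_a\rangle .
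$$

Then $q(0)\ge1-p$, and $q(T)$ is the final vacancy probability. The explicit time dependence of $a$ cancels the action of $H_m$, and $H_b$ commutes with $n_a$.

With sums restricted to the reactive sites, define

$$
A=\sum_j\varphi_j^*\,n_j^b\,m_j,\qquad \kappa=\sum_j|\varphi_j|^2n_j^b .
$$

The anticommutation relations give

$$
\mathcal D^\dagger[m_jb_j](m_l^\dagger m_n)=-\tfrac12 n_j^b(\delta_{jl}+\delta_{jn})\,m_l^\dagger m_n .
$$

Including the elastic and decay terms, we obtain

$$
\dot q=2\operatorname{Re}\big[(\Gamma/2+iU)\langle a^\dagger A\rangle\big]+\gamma(1-q). \tag{S1}
$$

For fixed atomic occupation numbers, $A$ annihilates the restriction of $\varphi$ to the sites that hold an atom. This restriction equals $\kappa\varphi$ plus an orthogonal vector of squared norm $\kappa(1-\kappa)$. Hence $A=\kappa a+B$, where $B$ commutes with $n_a$, and

$$
A^\dagger A\le\kappa,\qquad BB^\dagger\le\kappa .
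$$

Set $\nu(t)=\langle\kappa n_a\rangle$. Because $a^\dagger B=a^\dagger B(1-n_a)$, the Cauchy–Schwarz inequality gives $|\langle a^\dagger B\rangle|\le\sqrt{\nu q}$. Using $|\Gamma+2iU|^2=\Gamma\Lambda$ in Eq. (S1), we find

$$
\dot q\ge\Gamma\nu-\sqrt{\Gamma\nu\,\Lambda q}.
$$

Two applications of the arithmetic–geometric mean inequality give

$$
\dot q\ge-\frac{\Lambda q}{4},\qquad\qquad \dot q\ge\frac{\Gamma\nu}{2}-\frac{\Lambda q}{2}. \tag{S2}
$$

Integrating the first proves Eq. (6).

### Limit set by the molecular lifetime

We compare the evolution with and without an additional vacancy. This adapts the overlap arguments used for minimal-absorption measurements [23] and for quantum search [24].

Put $g=\gamma/\Lambda$, $\ell=\ln(1/g)$, $\theta=\ell/\Lambda$ and $Q=q(T)$. If $T<\theta$, Eq. (6) gives $Q\ge(1-p)g^{1/4}$, which implies Eq. (7) for small $g$. We may therefore assume $T\ge\theta$. We may also assume $Q\le g\ell$, since otherwise there is nothing to prove.

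On the interval $I=[T-\theta,T]$, integration of Eq. (S2) gives

$$
q(t)\le Qg^{-1/4},\qquad \Lambda\!\int_I q\,dt\le4Qg^{-1/4},\qquad \Gamma\!\int_I\nu\,dt\le2Qg^{-1/2}.
$$

Since $\langle\kappa\rangle\le\nu+q$ and $\Gamma\le\Lambda$, it follows that

$$
\Gamma\int_I\langle\kappa\rangle\,dt\le6Qg^{-1/2}. \tag{S3}
$$

By its invariance under orbital rotations, the decay generator contains the jump term $\gamma\,a\rho a^\dagger$. Let $\rho_0(t)$ evolve from $\rho(T-\theta)$ with this one term deleted, and let $\mathcal E_{t',t}$ denote the full evolution. Decomposing according to the first such jump gives

$$
\rho(t')=\rho_0(t')+\gamma\int_{T-\theta}^{t'}\mathcal E_{t',t}\big[a\rho_0(t)a^\dagger\big]\,dt. \tag{S4}
$$

All terms are positive, so $\rho_0(t)\le\rho(t)$. Also $\operatorname{Tr}\rho_0(t)\ge e^{-\gamma\theta}$.

Fix $t\in I$. Introduce an auxiliary fermionic mode $c$, initially empty, that does not appear in the generator. Evolve the positive operator

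$$
\tilde\rho(t)=(1+c^\dagger a)\,\rho_0(t)\,(1+a^\dagger c)
$$

with the full generator. At a later time $t'$, its two diagonal blocks are

$$
\mathcal E_{t',t}[\rho_0(t)]\le\rho(t')\quad (c\text{ empty}),\qquad
\sigma_t(t')=\mathcal E_{t',t}[a\rho_0(t)a^\dagger]\quad (c\text{ occupied}).
$$

Each has trace at most one.

Define $X(t')=\operatorname{Tr}[a^\dagger c\,\tilde\rho(t')]$. Its initial value is

$$
X(t)=\operatorname{Tr}[n_a\rho_0(t)]\ge e^{-\gamma\theta}-q(t).
$$

The calculation that led to Eq. (S1) also gives

$$
\dot X=-\frac\gamma2X-\Big(\frac\Gamma2-iU\Big)\operatorname{Tr}[A^\dagger c\,\tilde\rho].
$$

Both $A^\dagger c$ and $a^\dagger c$ map the occupied block to the empty one. The Cauchy–Schwarz inequality, together with $A^\dagger A\le\kappa$, therefore yields

$$
\big|\operatorname{Tr}[A^\dagger c\,\tilde\rho(t')]\big|^2\le\operatorname{Tr}[\kappa\rho(t')],\qquad
|X(T)|^2\le\operatorname{Tr}[(1-n_a)\sigma_t(T)]. \tag{S5}
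$$

We integrate the equation for $X$, using the first of these bounds, Cauchy–Schwarz in time, and Eq. (S3):

$$
|X(T)|\ge e^{-\gamma\theta/2}\big(e^{-\gamma\theta}-Qg^{-1/4}\big)-\tfrac12\sqrt{6\,\ell\,Q\,g^{-1/2}} .
$$

With $\gamma\theta=g\ell$ and $Q\le g\ell$, the right side is $1-O(g^{1/4}\ell)$, uniformly in $t$ and in the protocol. Equation (S4) and the second bound in Eq. (S5) now give

$$
Q\ge\gamma\int_I\operatorname{Tr}[(1-n_a)\sigma_t(T)]\,dt\ \ge\ g\ell\,\big[1-O(g^{1/4}\ell)\big].
$$

This proves Eq. (7).

### Estimate for KRb

We approximate each well as harmonic. For a depth of $v$ recoil energies, the oscillator length is $l=(532\ \mathrm{nm}/\pi)\,v^{-1/4}$. Depths of 62 for KRb [2] and an assumed 25 for K give $l_m=60$ nm and $l_b=76$ nm. With the rate coefficient $\beta=1.7\times10^{-10}\ \mathrm{cm^3/s}$ [3],

$$
\Gamma=\beta\,[\pi(l_m^2+l_b^2)]^{-3/2}\approx3\times10^4\ \mathrm{s^{-1}}.
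$$

We assume that this rate is maintained during the pulses. Then $\tau=6.6$ ms guarantees $\alpha\ge0.9$. Increasing $\alpha$ beyond this value raises $u$ and lowers $d$, so it suffices to evaluate the bound at $\alpha=0.9$. For $k=35$ and $T=1.4$ s, we have $\gamma T=0.056$, $u=0.1379$ and $d=0.018$.

The number $n$ of nonzero steps is binomial, with 35 trials and success probability $u+d$. Each nonzero step is downward with probability $w=d/(u+d)=0.1155$. A simple random walk first reaches $+1$ at step $2j+1$ with probability $\frac1{j+1}\binom{2j}{j}(1-w)^{j+1}w^j$ [25]. Summing these terms gives the probability $\phi_n$ that it has not reached $+1$ within $n$ steps.

| $n$ | 0 | 1, 2 | 3, 4 | 5, 6 | $\ge7$ |
|---|---|---|---|---|---|
| Probability of $n$ | 0.0027 | 0.0711 | 0.2712 | 0.3561 | 0.2989 |
| $\phi_n$ | 1 | 0.1155 | 0.0251 | 0.0067 | $\le0.0020$ |

The weighted sum gives $\Pr(W_{35}<1)<0.021$. The decay term in Eq. (2) is $1.1\times0.056=0.0616$. Hence $q_1<0.083$, and Eq. (5) gives $s<0.32\,k_B$.
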